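# Sharp waveform accuracy requirements for binary black hole populations in next-generation gravitational wave detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

The Einstein Telescope and Cosmic Explorer should record thousands of binary black hole mergers per year with signal-to-noise ratio (SNR) $\rho\geq100$. A Fisher-matrix comparison of two waveform models suggests that an average mismatch of $\mathcal O(10^{-5})$ is needed to keep 99% of these events within $1\sigma$. We derive the accuracy that *guarantees* this outcome for every waveform model, in full Bayesian parameter estimation with the population as the prior. If $\mathcal M$ is the mismatch, the fraction of events with any parameter biased by more than $1\sigma$ is at most $\frac52\langle\rho^2\mathcal M\rangle$. We also express the required unweighted average mismatch in terms of the observed SNR distribution alone. Neither requirement can be relaxed by more than about 25%. For sources distributed uniformly in volume, an average mismatch of $1.3\times10^{-7}$ suffices. In the linear signal approximation we solve the worst-case problem exactly for any population, and find that no threshold above $5\times10^{-7}$ guarantees the 99% target.

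## I. Introduction

Next-generation (XG) gravitational wave detectors [1,2] will measure the masses and spins of loud binary black holes (BBHs) far more precisely than current instruments. Statistical errors shrink with the SNR, but the errors caused by an imperfect waveform model do not [3,4]. Modelers therefore need an accuracy target.

For a single event, the classical target is a mismatch below $1/(2\rho^2)$ [3,5]. Toubiana and Gair [6] and Thompson et al. [7] refined it by separating the part of the error that shifts the parameters from the part that does not. These criteria predict biases when the posterior is close to Gaussian.

For populations, the evidence comes from simulations and illustrative models [8–12]. Kapil et al. [9] asked what average mismatch keeps 99% of BBHs with $\rho\geq100$ unbiased. By interpolating between `IMRPhenomD` and `IMRPhenomXAS`, they found about $6\times10^{-5}$. They presented this as a minimal requirement, because it concerns two related, nonprecessing, dominant-mode models. It also relies on the linear signal approximation (LSA): for one of their binaries, the LSA gives spin biases of about $1\sigma$, while full parameter estimation gives about $10\sigma$. More recently, Clyne et al. [13] compared the single-event criterion with hundreds of full analyses for selected models. None of these studies gives an average mismatch that is sufficient in general.

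Related bounds exist for Bayesian inverse problems. Cui and Zahm [14] control posterior errors on average over the data. Cui, Dolgov and Zahm [15] bound shifts of posterior means, with high probability, by the Hellinger distance between joint distributions of parameters and data. We use this idea, together with a moment inequality due to Nishiyama [16].

In this work we bound the accuracy requirement of Ref. [9] from both sides. Our sufficient conditions hold at finite SNR and for all parameters at once. They allow precession, higher harmonics, eccentricity, prior boundaries and multimodal posteriors. Our main result determines the required average mismatch, to within 25%, from the SNR distribution of the catalog.

In Sec. II we define the mismatch and the bias, and in Sec. III we describe the populations. In Sec. IV we give the requirements for full parameter estimation. In Sec. V we find the exact worst case in the LSA and compare it with Ref. [9]. In Sec. VI we discuss the limits of the results. Appendices A–C derive the upper bounds, Appendix D shows how closely they can be attained, and Appendix E treats selection effects and other priors.

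## II. Mismatch and Parameter Biases

### A. Waveform errors

The data are $d=h_{\rm TR}(\theta)+n$, where $h_{\rm TR}$ is the true waveform and $n$ is Gaussian noise of known spectrum. We write $(\cdot|\cdot)$ for the noise-weighted inner product of the network. The data are discretely sampled, so $n$ is a standard normal vector in any orthonormal basis. The SNR is $\rho=\|h_{\rm TR}\|$.

The approximate waveform $h_{\rm AP}$ is aligned with $h_{\rm TR}$ in time, phase and polarization [9,10], and scaled to the same SNR. This only relabels extrinsic parameters. We treat the relabeling as part of the model, so priors refer to the relabeled parameters. The mismatch $\mathcal M$ and the norm $\delta$ of the residual are then

$$
\mathcal M=1-\frac{(h_{\rm AP}|h_{\rm TR})}{\rho^2},\qquad \delta^2=\|h_{\rm AP}-h_{\rm TR}\|^2=2\rho^2\mathcal M. \tag{1}
$$

### B. Bias in the linear signal approximation

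Let $\Sigma$ be the inverse Fisher matrix, with no prior term, and let $\sigma_i^2=\Sigma^{ii}$. The Cutler-Vallisneri bias [3,4] can be written as

$$
\frac{\Delta\theta^i}{\sigma_i}=(s_i|h_{\rm TR}-h_{\rm AP}),\qquad s_i=\frac1{\sigma_i}\sum_j\Sigma^{ij}\partial_jh_{\rm AP}. \tag{2}
$$

Since $\|s_i\|=1$, we have the familiar bound

$$
|\Delta\theta^i/\sigma_i|\leq\rho\sqrt{2\mathcal M}. \tag{3}
$$

### C. Bias in full parameter estimation

Suppose that the same data are analyzed with each of the two waveforms, using the same prior. For a function $u(\theta)$, let $\mu_{\rm TR},\mu_{\rm AP}$ be its posterior means and $\sigma_{\rm TR},\sigma_{\rm AP}$ its posterior standard deviations. We define

$$
b(d)=\sup_u\frac{|\mu_{\rm AP}-\mu_{\rm TR}|}{\frac12(\sigma_{\rm AP}+\sigma_{\rm TR})}, \tag{4}
$$

where $u$ ranges over all functions with finite, nonzero variances. For $u=\theta^i$, the ratio reduces to $|\Delta\theta^i/\sigma_i|$ in the LSA.

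An event is biased if $b>1$. An unbiased event therefore passes the $1\sigma$ test for every parameter and every derived quantity. We will also use

$$
\tilde b^2=\frac{b^2}{1+b^2/4}, \tag{5}
$$

which is close to $b^2$ for small biases and exceeds $4/5$ for biased events.

## III. Populations of Binary Black Holes

***Sources and prior.*** Let $\pi(\theta)$ be the distribution of sources with $\rho\geq\rho_0$, where $\rho_0\geq10$. We use $\pi$ as the prior, as in population-informed parameter estimation [17]. Angle brackets denote averages over sources and noise, and $\overline{\mathcal M}=\langle\mathcal M\rangle$.

The expected fraction of biased events is $f={\rm Prob}(b>1)$, and the target is $f\leq p$. Numerical values refer to the benchmark of Ref. [9], namely $\rho_0=100$ and $p=0.01$.

***Observed SNRs.*** We define the matched-filter SNR $\hat\rho$, and its value $r$ floored at $\rho_0$, by

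$$
\hat\rho(d)=\sup_\theta\frac{(d|h_{\rm AP}(\theta))}{\|h_{\rm AP}(\theta)\|},\qquad r=\max(\hat\rho,\rho_0). \tag{6}
$$

Let $r_s$ be the value of $r$ exceeded by a fraction $s$ of the events, and let

$$
J(p)=\int_0^p\frac{{\rm d}s}{r_s^2}. \tag{7}
$$

This strictly increasing function depends only on the SNR distribution of the catalog.

***Distances.*** Write $\theta=(x,\rho)$, where $x$ contains all detector-frame parameters except the distance. Both waveforms scale inversely with distance, so $\mathcal M$ depends only on $x$. Cosmology and merger rates enter through

$$
S_x(t)={\rm Prob}(\rho>t\,|\,x). \tag{8}
$$

We call a population *homogeneous* if $S_x(t)=(\rho_0/t)^3$ for $t\geq\rho_0$, as for sources distributed uniformly in Euclidean space [18]. We assume homogeneity only where stated.

## IV. Results

### A. Fraction of biased events

For any population and any pair of waveforms, we show in Appendix A that

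$$
\langle\tilde b^2\rangle\leq\langle\delta^2\rangle=2\langle\rho^2\mathcal M\rangle. \tag{9}
$$

No smoothness of the waveforms is needed, and the number of parameters does not appear. Biased events have $\tilde b^2>4/5$, so

$$
f\leq\tfrac52\langle\rho^2\mathcal M\rangle. \tag{10}
$$

For a tolerance of $k\sigma$, the factor $5/2$ becomes $2/k^2+1/2$.

The constant in Eq. (9) is optimal for realistic waveform families. Suppose that the error only mislabels binaries, so that $h_{\rm AP}=h_{\rm TR}\circ T$ for a map $T$ that preserves $\pi$ and $\rho$. Appendix D shows, without approximation, that in this case

$$
\langle\tilde b^2\rangle\geq\left\langle\frac{\delta^2}{1+\delta^2/4}\right\rangle. \tag{11}
$$

The two bounds agree to leading order for small errors. Appendix D also shows that the factor $5/2$ in Eq. (10) cannot be lowered below 2.

For comparison, Ref. [15] shows that a joint Hellinger distance $\epsilon<p/\sqrt8$ implies $b\leq8\epsilon/(\sqrt2p-4\epsilon)$ with probability at least $1-p$. In our setting $\epsilon^2\leq\langle\rho^2\mathcal M\rangle/4$, which leads to the condition $\langle\rho^2\mathcal M\rangle\leq p^2/18$. Our condition, $\langle\rho^2\mathcal M\rangle\leq2p/5$, is 720 times less demanding at $p=0.01$.

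One could also combine the Kullback-Leibler chain rule, as used in Ref. [14], with the inequality of Ref. [16]. This gives Eq. (10) with $1/\ln(5/4)\simeq4.5$ in place of $5/2$. Our argument has the further advantage of holding separately for each data set, which the next two results require.

### B. Requirement on the average mismatch

We now remove the weight $\rho^2$, to obtain a requirement on the quantity studied in Ref. [9]. In Appendix B we show that

$$
\left\langle\frac{\tilde b^2}{r^2}\right\rangle\leq2\left(1+\frac8{\rho_0^2}\right)\overline{\mathcal M}. \tag{12}
$$

Among all sets of events with probability $f$, the loudest events give the smallest integral of $r^{-2}$, namely $J(f)$. The left-hand side is therefore at least $\frac45J(f)$. This gives our main result: **for every population and every waveform model,**

$$
\boxed{\ \overline{\mathcal M}\leq\frac25\,\frac{J(p)}{1+8/\rho_0^2}\quad\Longrightarrow\quad f\leq p.\ } \tag{13}
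$$

At $\rho_0=100$, the denominator is $1.0008$.

The coefficient $2/5$ cannot be raised above $1/2$. More precisely, fix $p\in(0,1)$, a continuous distribution of $\rho/\rho_0$, and any $C>1/2$. For large enough $\rho_0$, Appendix D gives a population with this SNR distribution, and a pair of waveforms, such that $\overline{\mathcal M}\leq CJ(p)$ and $f>p$.

### C. Homogeneous populations

Equation (13) allows the mismatch to be concentrated on the loudest sources. This cannot happen in a homogeneous population, where $\rho$ and $\mathcal M$ are independent. Since $\langle\rho^2\rangle=3\rho_0^2$, Eq. (10) gives

$$
f\leq\tfrac{15}2\rho_0^2\,\overline{\mathcal M}. \tag{14}
$$

A more informative statistic is $\mathcal M_{3/2}=\langle\mathcal M^{3/2}\rangle^{2/3}$. In Appendix C we show that

$$
f\leq11.6\,\big(2\rho_0^2\mathcal M_{3/2}\big)^{3/2}. \tag{15}
$$

The exponent is optimal (Appendix D). Table I collects the resulting requirements.

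| Information about the population | Statistic | Sufficient in full parameter estimation | Exact threshold in the LSA |
|---|---|---|---|
| None | $\langle\rho^2\mathcal M\rangle$ | $4.0\times10^{-3}$ | $5.0\times10^{-3}$ |
| Only the SNR distribution, here $r_s=\rho_0s^{-1/3}$ | $\overline{\mathcal M}$ | $1.1\times10^{-8}$ | $1.4\times10^{-8}$ |
| Homogeneous | $\overline{\mathcal M}$ | $1.3\times10^{-7}$ | $5.0\times10^{-7}$ |
| Homogeneous | $\mathcal M_{3/2}$ | $4.5\times10^{-7}$ | $2.3\times10^{-6}$ |

**Table I.** Accuracy that guarantees $f\leq1\%$ for $\rho\geq100$. The last column is derived in Sec. V. At high SNR, the same expressions limit any general guarantee for full parameter estimation (Appendix D).

## V. Comparison with the Linear Signal Approximation

### A. Exact worst case for a given population

In this section we work to leading order in the waveform error, and we assume that the distribution of $x$ has no atoms. Fix an intrinsic parameter $\theta^i$ and any mismatch profile $\mathcal M(x)$. The error

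$$
h_{\rm TR}-h_{\rm AP}=\rho\sqrt{2\mathcal M(x)}\,s_i \tag{16}
$$

saturates Eq. (3). It scales correctly with distance, because $s_i$ is independent of distance. It is also orthogonal to $\partial_jh_{\rm AP}$ for all $j\neq i$, so alignment and rescaling do not reduce it.

The largest biased fraction compatible with $\overline{\mathcal M}\leq m$, for $m>0$, is therefore

$$
\begin{aligned}
F(m)&=\sup_{\langle\mathcal M\rangle\leq m}\big\langle S_x\big([2\mathcal M(x)]^{-1/2}\big)\big\rangle\\
&=\min_{\lambda\geq0}\Big\{\lambda m+\Big\langle\sup_{y\geq0}\big[S_x\big((2y)^{-1/2}\big)-\lambda y\big]\Big\rangle\Big\}.
\end{aligned} \tag{17}
$$

To obtain the second line, recall that a nonatomic, finite-dimensional vector measure has convex range [19]. We can thus splice two profiles so as to realize any convex combination of their average mismatches and biased fractions. Hence $F$ is concave as well as nondecreasing, which implies

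$$
F(m)=\min_{\lambda\geq0}\Big\{\lambda m+\sup_{m'}[F(m')-\lambda m']\Big\}.
$$

The inner supremum is unconstrained, so it can be taken separately at each $x$.

Now choose $\mathcal M$ slightly above $1/(2\rho_0^2)$ on a set of probability $a$, and zero elsewhere. Every source in that set is biased. It follows that, for *every* population,

$$
F(m)\geq\min(1,2\rho_0^2m). \tag{18}
$$

If $S_x(t)\leq(\rho_0/t)^2$ for all $x$ and $t$, the first line of Eq. (17) gives the reverse inequality. For all such populations, including homogeneous ones, the necessary and sufficient condition for a guarantee is

$$
\overline{\mathcal M}\leq\frac p{2\rho_0^2}=5\times10^{-7}. \tag{19}
$$

The other entries in the last column of Table I follow similarly. A biased source has $\mathcal M>1/(2\rho^2)$, so $\langle\rho^2\mathcal M\rangle\geq f/2$ and $\overline{\mathcal M}\geq J(f)/2$, with $r=\rho$. Both values are approached when $x$ nearly determines $\rho$.

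For a homogeneous population, Eq. (16) gives

$$
f=\big\langle\min\{1,(2\rho_0^2\mathcal M)^{3/2}\}\big\rangle.
$$

The exact threshold is then $\mathcal M_{3/2}=p^{2/3}/(2\rho_0^2)$. It is attained by a constant mismatch, so bounding the maximum mismatch instead would not permit a larger value.

### B. Relation to earlier estimates

Equation (18) applies to the cosmological population of Ref. [9]. An average mismatch of $6\times10^{-5}$ is compatible with *all* loud events being biased, and $10^{-5}$ is compatible with 20%. A guarantee for that population needs a threshold at least 120 times smaller than $6\times10^{-5}$. This does not contradict the calculation in Ref. [9], which follows one particular error direction.

Unfavorable directions do occur in practice. In eight of the nine configurations in Table I of Ref. [7], most of the mismatch comes from errors that shift the parameters. That study also finds individual parameters that reach the single-event bound.

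Analyzing the catalog jointly can relax the necessary condition (19) by at most a factor of 2. To see this, take the profile used for Eq. (18), and set $v^j=\rho\sqrt{2\mathcal M}\,\Sigma^{ij}/\sigma_i$. Consider two universes in which the signal $h_{\rm AP}(\theta)$ is emitted by a binary with parameters $\theta+v$ and $\theta-v$, respectively. They have the same mismatch and produce identically distributed catalogs.

For a fraction $a$ of the events, the correct estimates of $\theta^i$ in the two universes differ by more than $2\sigma_i$. Any method without outside information to distinguish them is therefore biased for a fraction at least $a/2$ in one of them. Such a method needs $\overline{\mathcal M}\leq p/\rho_0^2=10^{-6}$.

## VI. Discussion

Equations (10), (13) and (15) turn a set of mismatches into a guarantee for full parameter estimation. Applying them requires no Fisher matrices or posterior samples. The mismatches must refer to the true signal, so they should include the error of any numerical relativity reference. An overall amplitude error is invisible to the mismatch, but it is covered by the bound $f\leq\frac54\langle\delta^2\rangle$, whose derivation does not require equal SNRs.

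These are worst-case requirements. A particular model can meet the target at a much larger mismatch, as in Ref. [9]. Our examples show that establishing this takes information beyond the mismatch, such as the direction of the error [6,7,13].

Some questions remain open. For homogeneous populations, the two columns of Table I differ by factors of 3.75 and about 5, and we have not found the optimal constants for full parameter estimation. Our examples that approach the limiting biased fractions use the LSA or a high-SNR limit, although Eq. (11) is exact. Finally, we assume Gaussian noise, isolated signals and a prior tied to the population. Appendix E relaxes the last assumption only in part.

## Appendix A: Biases from the overlap of posteriors

Fix the data. Let $P$ and $Q$ be the posterior densities for $h_{\rm TR}$ and $h_{\rm AP}$, and let $B=\int\sqrt{PQ}\,{\rm d}\theta$. For any $u$,

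$$
(\mu_{\rm AP}-\mu_{\rm TR})B=\int(u-\mu_{\rm TR})\sqrt{PQ}\,{\rm d}\theta-\int(u-\mu_{\rm AP})\sqrt{PQ}\,{\rm d}\theta.
$$

In $L^2$, the function $(u-\mu_{\rm TR})\sqrt P$ has norm $\sigma_{\rm TR}$ and is orthogonal to $\sqrt P$. The component of $\sqrt Q$ orthogonal to $\sqrt P$ has norm $\sqrt{1-B^2}$. The first integral is thus at most $\sigma_{\rm TR}\sqrt{1-B^2}$ in magnitude, and similarly for the second. We obtain $bB\leq2\sqrt{1-B^2}$, or

$$
\tilde b^2\leq4(1-B^2). \tag{A1}
$$

This is the inequality of Ref. [16].

Let $L_{\rm TR}(d|\theta)$ and $L_{\rm AP}(d|\theta)$ be the normalized likelihoods, and define

$$
Y=\sqrt{L_{\rm AP}/L_{\rm TR}},\qquad X=(1-Y)^2.
$$

If $t^2$ is the ratio of the approximate to the true evidence, then $Q=Y^2P/t^2$. The averages over $P$ are therefore $E[Y^2|d]=t^2$ and $E[Y|d]=tB$, and

$$
E[X|d]=(t-B)^2+1-B^2\geq\tilde b^2/4. \tag{A2}
$$

Multiply by any weight $\omega(d)\geq0$ and average over the data. Because the prior is the population,

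$$
\langle\omega\tilde b^2\rangle\leq4\int{\rm d}\theta\,\pi(\theta)\int\omega D_\theta,\qquad D_\theta=\big(\sqrt{L_{\rm TR}}-\sqrt{L_{\rm AP}}\big)^2, \tag{A3}
$$

where the inner integral is over the data. The likelihoods are unit Gaussians whose centers are a distance $\delta$ apart, so

$$
H\equiv\int D_\theta=2\big(1-e^{-\delta^2/8}\big)\leq\min(2,\delta^2/4). \tag{A4}
$$

Taking $\omega=1$ proves Eq. (9).

## Appendix B: Weighting by the observed SNR

By Eq. (A3) with $\omega=r^{-2}$, Eq. (12) follows if every source satisfies

$$
\int\frac{D_\theta}{r^2}\leq\frac{\mathcal M}2(1+8y),\qquad y=\rho_0^{-2}\leq0.01. \tag{B1}
$$

The case $\mathcal M=0$ is trivial. If $\mathcal M\geq4y$, the left-hand side is at most $2y\leq\mathcal M/2$. We may therefore assume $0<\mathcal M<4y$.

Define

$$
\bar h=\tfrac12(h_{\rm TR}+h_{\rm AP}),\qquad e=(h_{\rm AP}-h_{\rm TR})/\delta,\qquad\kappa=1-\mathcal M/2.
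$$

The waveforms have equal norms, so $(\bar h|e)=0$ and $\|\bar h\|^2=\kappa\rho^2$. Let $\xi$ and $\eta$ be the components of $d-\bar h$ along $e$ and $\bar h/\|\bar h\|$. After integrating out the other components, $D_\theta$ becomes

$$
\Big[\sqrt{\phi(\xi+\delta/2)}-\sqrt{\phi(\xi-\delta/2)}\Big]^2\phi(\eta),
$$

where $\phi$ is the standard normal density. This expression is even in each variable. Its second moments are $\int\eta^2D_\theta=H$ and $\int\xi^2D_\theta=H+\delta^2/2$.

The output of the filter at the true parameters is

$$
z=\frac{(d|h_{\rm AP})}\rho=z_0+\sqrt\kappa\,\eta+\sqrt{\mathcal M/2}\,\xi,\qquad z_0=\kappa\rho.
$$

Consequently,

$$
\int(z-z_0)D_\theta=0,\qquad\int(z-z_0)^2D_\theta=H+\frac{\mathcal M\delta^2}4\leq(1+\mathcal M)\frac{\delta^2}4. \tag{B2}
$$

Set $z_1=\kappa\rho_0\leq z_0$. Equation (6) gives $r\geq\max(z,z_1)$, and we claim that

$$
\frac{z_0^2}{\max(z,z_1)^2}\leq1-\frac{2(z-z_0)}{z_0}+\frac{3(z-z_0)^2}{z_1^2}. \tag{B3}
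$$

For $z\geq z_1$, this follows from the identity

$$
\frac{z_0^2}{z^2}-1+\frac{2(z-z_0)}{z_0}=(z-z_0)^2\left(\frac2{z_0z}+\frac1{z^2}\right).
$$

As $z$ decreases below $z_1$, the left-hand side of Eq. (B3) stays constant and the right-hand side grows. The claim thus holds for all $z$.

Integrating Eq. (B3) against $D_\theta$, and using Eqs. (1), (A4) and (B2), we find

$$
\int\frac{D_\theta}{r^2}\leq\frac{\mathcal M}{2\kappa^2}\left[1+\frac{3y(1+\mathcal M)}{\kappa^2}\right]\leq\frac{\mathcal M}2\left[\frac1{(1-2y)^2}+\frac{3y(1+4y)}{(1-2y)^4}\right].
$$

The last bracket is convex in $y$. It equals 1 at $y=0$ and is below $1.076$ at $y=0.01$. It is therefore at most $1+8y$, which proves Eq. (B1).

## Appendix C: Biased fraction in a homogeneous population

By Eq. (A2), a biased event has $E[X|d]>1/5$. For $0<c<1/5$, it follows that

$$
f\leq\frac{\langle(X-c)_+\rangle}{1/5-c}, \tag{C1}
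$$

where the subscript denotes the positive part.

At fixed $x$, the residual $\delta$ has density $3\delta_0^3/\delta^4$ above $\delta_0=\rho_0\sqrt{2\mathcal M}$. Sources with $\mathcal M=0$ do not contribute to Eq. (C1). Over the population, the density of $\delta>0$ is thus at most $3A/\delta^4$, where $A=(2\rho_0^2\mathcal M_{3/2})^{3/2}$.

At fixed $\delta$, the variable $\ell=\ln Y$ is normal, with mean $-\delta^2/4$ and variance $\delta^2/4$. Its density over the population is at most $A\nu(\ell)$, with

$$
\nu(\ell)=\frac{6e^{-\ell}}{\sqrt{2\pi}}\int_0^\infty\frac{{\rm d}\delta}{\delta^5}\,e^{-2\ell^2/\delta^2-\delta^2/8}=K\,\frac{e^{-\ell}G(\ell)}{\ell^4}.
$$

Here we substituted $w=2\ell^2/\delta^2$ and defined

$$
K=\frac3{4\sqrt{2\pi}},\qquad G(\ell)=\int_0^\infty we^{-w}e^{-\ell^2/(4w)}\,{\rm d}w.
$$

The function $G$ is the mean of an increasing function of $w$ under a Gamma distribution of shape 2. Raising the shape to $5/2$ increases this mean and gives an elementary Bessel integral:

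$$
G(\ell)\leq\big(1+|\ell|+\ell^2/3\big)e^{-|\ell|}. \tag{C2}
$$

Put $q=|\ell|/2$. We have $q\coth q\geq1$ and $q^2/\sinh^2q\geq e^{-q^2/3}\geq1-q^2/3$, so

$$
\frac{\ell^2}{(1-e^{-|\ell|})^2}=(q+q\coth q)^2\geq1+2q+\frac{5q^2}3\geq1+|\ell|+\frac{\ell^2}3. \tag{C3}
$$

Since $e^{-\ell}X=e^{|\ell|}(1-e^{-|\ell|})^2$, Eqs. (C2) and (C3) imply $\nu X\leq K/\ell^2$. With $v=1/\ell$, we obtain

$$
\langle(X-c)_+\rangle\leq AK\int_{-\infty}^\infty(1-c/X)_+\,{\rm d}v.
$$

Now $X^{-1/2}=\frac12|\coth(\ell/2)-1|$, which is at least $|v-\frac12|$ for $v<0$ and for $v\geq\frac12$. On the remaining interval we bound the integrand by 1. The integral is then at most

$$
\int_{-\infty}^\infty\big[1-c(v-\tfrac12)^2\big]_+{\rm d}v+c\int_0^{1/2}(v-\tfrac12)^2{\rm d}v=\frac4{3\sqrt c}+\frac c{24}.
$$

Choosing $c=1/15$ in Eq. (C1) gives

$$
f\leq\frac{15}2K\left(\frac{4\sqrt{15}}3+\frac1{360}\right)A\leq11.6\,A,
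$$

which is Eq. (15).

## Appendix D: Waveform errors that approach the bounds

***Mislabeled binaries.*** Let $h_{\rm AP}=h_{\rm TR}\circ T$, where $T$ preserves $\pi$ and $\rho$. Such maps exist arbitrarily close to the identity wherever $\pi$ is smooth and positive. For example, one can follow a compactly supported flow $V$ in the two aligned spin components with $\nabla\cdot(\pi V)=0$. The two models then have the same evidence for all data.

For any $u$, let $\overline{u^2}$ be the average of its second moments under the two posteriors, and let $\Delta\mu=\mu_{\rm AP}-\mu_{\rm TR}$. By Eq. (4),

$$
\overline{u^2}\geq\left(\frac{\sigma_{\rm TR}+\sigma_{\rm AP}}2\right)^2+\frac{\Delta\mu^2}4\geq\frac{\Delta\mu^2}{\tilde b^2}.
$$

Hence $\Delta\mu\leq\tilde b\,(\overline{u^2})^{1/2}\leq\tilde b^2/4+\overline{u^2}$.

Take $u=\gamma\xi$, with $\xi$ as in Appendix B and $\gamma=2\delta/(4+\delta^2)$. Because the evidences agree, averaging each posterior over the data gives the joint distribution of $(\theta,d)$ in its own model. At fixed $\theta$, the variable $\xi$ has unit variance, with mean $-\delta/2$ in the true model and $+\delta/2$ in the approximate one. Therefore

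$$
\frac{\langle\tilde b^2\rangle}4\geq\left\langle\gamma\delta-\gamma^2\left(1+\frac{\delta^2}4\right)\right\rangle=\left\langle\frac{\delta^2}{4+\delta^2}\right\rangle,
$$

which proves Eq. (11).

***Limiting biased fractions.*** Let $x=(j,\varphi)$, where $j$ takes finitely many values and $\varphi$ is a uniform angle, independent of $(j,\rho)$. The angle plays the role of an intrinsic parameter. Using mutually orthonormal vectors $e_j,e_j'$, define

$$
h_{\rm TR}=\rho(e_j\cos\varphi+e_j'\sin\varphi),\qquad h_{\rm AP}(j,\varphi,\rho)=h_{\rm TR}(j,\varphi+\alpha_j,\rho).
$$

The mismatch is $1-\cos\alpha_j\leq\alpha_j^2/2$. Let $\rho_0\to\infty$, keeping $\rho_0\alpha_j$ and the distribution of $(j,\rho/\rho_0)$ fixed.

Let $(R,\hat\varphi)$ be the polar coordinates of the data in the plane where their projection is largest, so that $\hat\rho=R$. This plane is the true one with probability tending to 1, and $R/\rho\to1$ in probability. A draw from the true posterior has the same joint distribution with the data as the true parameters. Both statements therefore also hold for posterior draws. The approximate posterior has the same marginal distribution of $(j,\rho)$.

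Given this plane and $\rho$, the true posterior of $\varphi$ is proportional to $\exp[\rho R\cos(\varphi-\hat\varphi)]$. The approximate posterior is the same function shifted by $-\alpha_j$. Thus $R(\varphi-\hat\varphi)$ becomes normal with unit variance under both posteriors, with means separated by $\rho\alpha_j$. Taking $u$ to be this variable, clipped at an arbitrarily large constant, gives

$$
b\geq\rho\alpha_j-o(1)\quad\text{in probability}. \tag{D1}
$$

For Eq. (13), let $j$ label SNR bins with lower edges $\rho_j$. Set $\alpha_j=(1+\varepsilon)/\rho_j$ on bins covering the loudest fraction $p'>p$, and $\alpha_j=0$ elsewhere. Equation (D1) gives $\liminf f\geq p'$. For fine bins, small $\varepsilon$ and $p'$ close to $p$, the limit of $\overline{\mathcal M}/J(p)$ is arbitrarily close to $1/2$.

If $\rho/\rho_0$ is bounded, the same construction makes $\langle\rho^2\mathcal M\rangle$ arbitrarily close to $p/2$. The coefficient in Eq. (10) is therefore at least 2.

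For homogeneous populations, take $j$ independent of $\rho$. The choice $\alpha_j\in\{0,(1+\varepsilon)/\rho_0\}$ approaches the threshold in Eq. (19). A constant $\alpha_j\leq1/\rho_0$ gives $f\geq(2\rho_0^2\mathcal M)^{3/2}-o(1)$, so the exponent in Eq. (15) cannot be increased.

## Appendix E: Selection effects and choice of prior

The prior need not be cut off at $\rho_0$. Let $\pi$ be the entire population, and select the events with $\hat\rho\geq\rho_0$. Choose a margin $\zeta>0$, and let $\varepsilon$ be the probability that noise alone gives $\hat\rho\geq\zeta$.

Under either model, $\hat\rho(d)\leq\rho+\hat\rho(n)$. A source with $\rho<\rho_0-\zeta$ is thus selected with probability at most $\varepsilon$. In Eq. (A3), take $\omega$ to be the selection indicator, and use $D_\theta\leq L_{\rm TR}+L_{\rm AP}$ for these quiet sources. This gives

$$
{\rm Prob}(\text{selected and biased})\leq\tfrac52\big\langle\rho^2\mathcal M\,\mathbf 1_{\rho\geq\rho_0-\zeta}\big\rangle+10\varepsilon.
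$$

Once $\zeta$ exceeds the typical SNR of the loudest noise trigger, $\varepsilon$ falls off as a Gaussian tail. The mismatch then matters only for sources near or above the cut.

Finally, suppose that both analyses use a prior $\pi'$ with $\pi\leq W\pi'$. Any set of data is at most $W$ times more probable under $\pi$ than under $\pi'$. Equation (10) then holds with an extra factor $W$, and with the average taken over $\pi'$.
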